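\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Isom}{Isom}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\title[Besicovitch sets for rectifiable sets]{A short proof of the existence of Besicovitch sets for rectifiable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A75}
\keywords{Kakeya needle problem, Besicovitch set, rectifiable set}

\begin{document}

\begin{abstract}
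We give a short proof of the theorem of Chang and Cs\"ornyei that a rectifiable planar set can be moved within zero area if a null part of it is removed at each moment.
\end{abstract}

\maketitle

\section{Introduction}

Chang and Cs\"ornyei \cite{CC} discovered that every rectifiable set $E\subset\R^2$ can be carried between any two positions inside a set of zero area, provided that a subset of zero length may be left out at each moment. The purpose of this note is to give a short, self-contained proof. Here is an example of what it yields (Corollary \ref{cor:convex}).

\begin{quote}
\emph{The graph of a convex function $f:\R\to\R$ can make a continuous full turn so that, at every moment, all its points but one lie in a fixed set of measure zero.}
\end{quote}

\subsection{History}
Besicovitch \cite{Be} showed that a segment can be turned around in arbitrarily small area. Davies \cite{Da} did the same for finitely many parallel segments, and H\'era and Laczkovich \cite{HL} for short circular arcs. By a theorem of Cs\"ornyei, H\'era and Laczkovich \cite{CHL}, a closed connected set that can be moved in arbitrarily small area lies in a line or a circle. For other curves, something has to be removed.

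The proof in \cite{CC} is an iterated Venetian blind construction. It is carried out first for translations and then transferred to rotations through the projective plane. Li, Wang and Wang \cite{LWW} extended that method to $(n-1)$-rectifiable sets in $\R^n$. Joseph, Keleti, K\"ok\'enyesi, M\'ath\'e and Schmidt \cite{JKKMS} used the results of \cite{CC} to move a circle without two antipodal points in arbitrarily small area. Baire category proofs in this subject appear in K\"orner \cite{Ko}, and recently in the work of Laczkovich and M\'ath\'e \cite{LM} on translates of curves.

\subsection{Rotations}
We write $|\cdot|$ for the area of a planar set, $\cH^1$ for length, and $G=\Isom^+(\R^2)$ for the group of orientation-preserving isometries. A path is a continuous map on a compact interval; we use the same word for its image. Given a tangent field $x\mapsto\theta_x$ of $E$ (see Section \ref{sec:tangents}), let $\nu_x$ be the line through $x$ perpendicular to $\theta_x$, regarded as a line in the projective plane $\P^2\supset\R^2$. The following is the main theorem of \cite{CC}.

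\begin{theorem}[{\cite[Theorem 6.6]{CC}}]\label{thm:main}
Let $E\subset\R^2$ be rectifiable, and fix any tangent field of $E$. There is a set $E_0\subset E$ with $\cH^1(E\setminus E_0)=0$ that has the following property.

Every neighborhood of every path $P_0$ in $G$ contains a path $P$, with the same endpoints as $P_0$, for which there is a Borel map $p\mapsto x_p\in\P^2$ satisfying
\begin{equation}\label{eq:main}
\Big|\bigcup_{p\in P}p(\{x\in E_0:\ x_p\notin\nu_x\})\Big|=0
\end{equation}
and
\begin{equation}\label{eq:full}
\cH^1(\{x\in E_0:\ x_p\in\nu_x\})=0\quad\text{for every }p\in P.
\end{equation}
\end{theorem}

Our proof gives slightly more: all the points $x_p$ lie on one line in $\R^2$, which does not depend on $P_0$. The only outside results it needs are the area formula and Baire's theorem.

\section{Main ideas of the proof}

This section is informal, and the proofs do not depend on it.

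\subsection{Two observations of Chang and Cs\"ornyei}
First, a piece of curve sweeps little area when it is rotated about a point close to all its normal lines. Second, a compact set that sweeps little area along one path also sweeps little area along all nearby paths \cite[Lemma 2.1]{CC}. We rely on both. From \cite{CC} we also take the use of zigzags, the limit superior in Section \ref{sec:limit}, and the countability argument in Section \ref{sec:main}.

\subsection{An induction in place of Venetian blinds}
Suppose that $E$ consists of finitely many segments, with directions $\theta_1,\dots,\theta_k$. We wish to translate $E$ in small area, close to a given path, ignoring one direction at each moment. For $k=1$ there is nothing to do. For $k>1$, follow the path by a zigzag with directions $\theta_1$ and $\theta_k$. On or near a leg of direction $\theta_1$, the segments of that direction sweep almost no area, and induction takes care of the other $k-1$ directions. The legs of direction $\theta_k$ are treated in the same way.

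For a curve, we cut the range of directions into cells of width $\delta$, and remove cells from the two ends until the remaining interval is shorter than $\eps$. Removing a cell costs an area proportional to $\delta$. It also lengthens the path, but only by a factor $1+O(\delta/\eps)$, since the next zigzag has one direction within $\delta$ of the current one and the other about $\eps$ or more away. There are $O(1/\delta)$ steps, so the total lengthening stays bounded as $\delta\to0$, and the area tends to zero. This induction replaces the Venetian blinds, the tree of good and bad indices, and the stopping time of \cite[Section 4]{CC}.

\subsection{One line of centers}
For rotations, we fix a line $\ell$ and label each point of $E$ by the place where its normal meets $\ell$. Labels now play the role of directions. A \emph{symmetric} product of three rotations with centers on $\ell$ again has its center on $\ell$, so zigzags can be formed exactly, without the error estimates of \cite[Section 5]{CC}. Rotations about points of $\ell$ suffice to follow any path, so $\ell$ never has to change. Choosing it well, once, gives \eqref{eq:full}.

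\section{Preliminaries}

\subsection{Tangents and labels}\label{sec:tangents}
A set $E$ is \emph{rectifiable} if countably many $C^1$ curves cover all of it but an $\cH^1$-null set. A \emph{tangent field} assigns a direction $\theta_x$ to each $x\in E$ in such a way that, for every $C^1$ curve $\Gamma$, the direction $\theta_x$ is tangent to $\Gamma$ at $\cH^1$-almost every $x\in E\cap\Gamma$.

We identify $\R^2$ with $\C$ and put $\langle z,w\rangle=\Re(z\bar w)$. A \emph{labeled curve} consists of an open set $T\subset\R$, a map $c:T\to\C$ that is $1$-Lipschitz on each component of $T$, and a continuous function $\sigma:T\to\R$, such that
\begin{equation}\label{eq:label}
\langle c(u)-\sigma(u),\,c'(u)\rangle=0\quad\text{for almost every }u\in T.
\end{equation}
In words, the normal at $c(u)$ passes through the point $\sigma(u)$ of the real axis. We fix a labeled curve until the end of Section \ref{sec:limit}.

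\subsection{Turns and chains}
The elements of $G$ are the maps $z\mapsto\omega z+v$ with $|\omega|=1$. The metric $|\omega-\omega'|+|v-v'|$ on $G$ is complete and left invariant, and its balls are connected. For real $s$ and $\phi$, let
\[
R_s(\phi)(z)=s+e^{i\phi}(z-s).
\]
A \emph{turn} with center $s$ and angle $\phi$ is a path $t\mapsto gR_s(t\phi)$, $0\le t\le1$, where $g\in G$. It stays within distance $(1+|s|)|\phi|$ of $g$. A \emph{chain} is a concatenation of finitely many turns. Its \emph{total angle} is the sum of the absolute values of their angles. A chain that starts at $g$ and has centers $s_j$ and angles $\phi_j$ ends at $gR_{s_1}(\phi_1)\cdots R_{s_n}(\phi_n)$.

\begin{lemma}\label{lem:chain}
Any two points of a connected open set $U\subset G$ are joined by a chain in $U$.
\end{lemma}

\begin{proof}
Chains can be reversed and concatenated, so it is enough to join each $g\in U$ to all points sufficiently close to it. Choose $\phi\in(0,1)$ so that $U$ contains the ball of radius $7\phi$ about $g$. We have
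\[
R_s(\phi)R_{s'}(\phi)R_0(\psi-2\phi)(z)=e^{i\psi}z+(1-e^{i\phi})(s+s'e^{i\phi}).
\]
Let $s,s'$ range over $(-1,1)$ and $\psi$ over $(-\phi,\phi)$. Since $1$ and $e^{i\phi}$ form a real basis of $\C$, these products fill a neighborhood of the identity. The corresponding chains starting at $g$ stay in the ball.
\end{proof}

\begin{lemma}\label{lem:zigzag}
Let $a\ne b$ and $s=(1-\lambda)a+\lambda b$ be real, and let $q>|1-\lambda|+|\lambda|$. If a turn with center $s$ and angle $\phi$ lies in an open set $U\subset G$, then its endpoints are joined by a chain in $U$ with all centers in $\{a,b\}$ and total angle at most $q|\phi|$.
\end{lemma}

\begin{proof}
Whenever $\sin\beta=\lambda\sin\psi$, we have
\begin{equation}\label{eq:three}
R_s(2\psi)=R_a(\psi-\beta)\,R_b(2\beta)\,R_a(\psi-\beta).
\end{equation}
Indeed, both sides have linear part $e^{2i\psi}$. The left side displaces the point $a$ by
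\[
(s-a)(1-e^{2i\psi})=-2ie^{i\psi}(b-a)\lambda\sin\psi,
\]
and the right side displaces it by
\[
e^{i(\psi-\beta)}(b-a)(1-e^{2i\beta})=-2ie^{i\psi}(b-a)\sin\beta.
\]

For large $N$, put $\psi=\phi/(2N)$ and $\beta=\arcsin(\lambda\sin\psi)$. Cut the given turn into $N$ equal turns, and replace each of them by the three turns in \eqref{eq:three}. The resulting chain stays within $O(1/N)$ of the original turn, so it lies in $U$ for large $N$. Its total angle $2N(|\psi-\beta|+|\beta|)$ tends to $(|1-\lambda|+|\lambda|)|\phi|$.
\end{proof}

\begin{remark}
Lemma \ref{lem:chain} is the familiar parallel parking maneuver, a special case of the Chow--Rashevskii theorem. The product in \eqref{eq:three} has the form of Strang's symmetric splitting \cite{St}, with the angles adjusted to make it exact.
\end{remark}

\subsection{The area swept during a turn}
We use the area formula \cite[3.2.3]{Fe} in the following form: if $F$ is a locally Lipschitz map from an open subset of $\R^2$ to $\R^2$, then $|F(A)|\le\int_A|\det DF|$ for every compact subset $A$ of its domain. The next estimate is a version of \cite[Lemma 3.5]{CC}.

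\begin{lemma}\label{lem:area}
Let $K\subset T$ be compact, and suppose that $|\sigma-s|\le\delta$ on $K$. If $L$ is a turn with center $s$ and angle $\phi$, then
\[
\Big|\bigcup_{p\in L}p(c(K))\Big|\le\delta\,|\phi|\,\cH^1(K).
\]
\end{lemma}

\begin{proof}
The set is congruent to $F([0,1]\times K)$, where $F(t,u)=s+e^{it\phi}(c(u)-s)$. By \eqref{eq:label}, almost everywhere on $[0,1]\times K$,
\[
|\det DF|=|\phi|\,|\langle c(u)-s,c'(u)\rangle|
=|\phi|\,|\langle\sigma(u)-s,c'(u)\rangle|\le\delta|\phi|.\qedhere
\]
\end{proof}

\section{The Kakeya needle problem}\label{sec:needle}

\subsection{The cost of a movement}
Fix $\eps>0$. For a compact set $K\subset T$ and an open set $W\subset\C$, let $\Omega_\eps(K,W)$ be the set of those $p\in G$ for which
\[
u,u'\in K,\quad p(c(u))\notin W,\quad p(c(u'))\notin W
\quad\Longrightarrow\quad|\sigma(u)-\sigma(u')|<\eps.
\]
These are the positions in which the points outside $W$ all have nearly the same label. The set $\Omega_\eps(K,W)$ increases with $W$. It is also open: if $p_n\to p$ and the implication fails for $p_n$ at $(u_n,u_n')$, then it fails for $p$ at any accumulation point of these pairs.

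For an open set $U\subset G$ and $g,h\in U$, let $d_U(g,h;K)$ be the infimum of $|W|$ over all open $W\subset\C$ such that $g$ and $h$ are joined by a path in $U\cap\Omega_\eps(K,W)$. Concatenating paths and taking the union of the sets $W$ shows that $d_U(\cdot,\cdot\,;K)$ satisfies the triangle inequality.

\begin{proposition}\label{prop:needle}
If $U\subset G$ is open and connected, then $d_U(g,h;K)=0$ for all $g,h\in U$ and all compact $K\subset T$.
\end{proposition}

\subsection{The induction}
Fix a compact set $K\subset T$ and $0<\delta<\eps/2$, and put $q=1+4\delta/\eps$. For integers $j\le k$, let
\[
K_{j,k}=\{u\in K:\ j\delta\le\sigma(u)\le k\delta\},\qquad
M_{j,k}=\sum_{j\le m<k}\cH^1(K_{m,m+1}).
\]
The sets $K_{j,k}$ are compact, and $M_{j,k}\le2\cH^1(K)$.

\begin{lemma}\label{lem:induction}
Let $L$ be a turn from $g$ to $h$ with angle $\phi$ and center $j\delta$ or $k\delta$. For every open set $U\supset L$,
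\[
d_U(g,h;K_{j,k})\le\delta\,q^{k-j}M_{j,k}\,|\phi|.
\]
\end{lemma}

\begin{proof}
We use induction on $k-j$, for all $L$ and $U$ at once. If $(k-j)\delta<\eps$, then $\Omega_\eps(K_{j,k},\emptyset)=G$, and the left side is zero. So let $(k-j)\delta\ge\eps$. We treat the center $j\delta$; for the center $k\delta$, exchange the roles of the two ends.

Let $W_0$ be any open set containing $\bigcup_{p\in L}p(c(K_{j,j+1}))$. Since $K_{j,j+1}$ is compact,
\[
V=\{p\in U:\ p(c(K_{j,j+1}))\subset W_0\}
\]
is an open set containing $L$. For every open $W\subset\C$ we have
\[
V\cap\Omega_\eps(K_{j+1,k},W)\subset U\cap\Omega_\eps(K_{j,k},W_0\cup W),
\]
and therefore
\begin{equation}\label{eq:peel}
d_U(g,h;K_{j,k})\le|W_0|+d_V(g,h;K_{j+1,k}).
\end{equation}

Put $a=(j+1)\delta$ and $b=k\delta$, so that $b-a>\eps/2$. Then $j\delta=(1-\lambda)a+\lambda b$ with $\lambda=-\delta/(b-a)$, and
\[
|1-\lambda|+|\lambda|=1+\frac{2\delta}{b-a}<q.
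\]
By Lemma \ref{lem:zigzag}, a chain in $V$ with centers $a,b$ and total angle at most $q|\phi|$ joins $g$ to $h$. The induction hypothesis for $K_{j+1,k}$ applies to each turn of this chain. Summing over the turns gives
\begin{equation}\label{eq:rest}
d_V(g,h;K_{j+1,k})\le\delta\,q^{k-j-1}M_{j+1,k}\cdot q|\phi|.
\end{equation}
The right side does not depend on $W_0$. By Lemma \ref{lem:area}, the infimum of $|W_0|$ is at most $\delta|\phi|\cH^1(K_{j,j+1})$. Hence \eqref{eq:peel} and \eqref{eq:rest} give
\[
d_U(g,h;K_{j,k})\le\delta|\phi|\big(\cH^1(K_{j,j+1})+q^{k-j}M_{j+1,k}\big)
\le\delta\,q^{k-j}M_{j,k}\,|\phi|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:needle}]
By Lemma \ref{lem:chain} and the triangle inequality, we may assume that $g$ and $h$ are joined by a single turn in $U$. Choose $r>0$ so that $[-r,r]$ contains $\sigma(K)$ and the center of this turn. By Lemma \ref{lem:zigzag}, we may further assume that the center is $r$ or $-r$. Let $\phi$ be the angle, and take $\delta=r/n$ with $n$ large. Then $K=K_{-n,n}$ and $q^{2n}\le e^{8r/\eps}$, so Lemma \ref{lem:induction} gives
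\[
d_U(g,h;K)\le\frac{2r}{n}\,e^{8r/\eps}\,\cH^1(K)\,|\phi|.
\]
Let $n\to\infty$.
\end{proof}

\section{Besicovitch sets}

\subsection{Passing to zero area}\label{sec:limit}
Fix $g,h\in G$. Let $X$ be the complete metric space of all paths $\gamma:[0,1]\to G$ from $g$ to $h$, with the supremum metric.

\begin{proposition}\label{prop:limit}
For every $\gamma$ in a dense $G_\delta$ subset of $X$, there is a Borel function $s:G\to\R$ such that, with $P=\gamma([0,1])$,
\[
\big|\{p(c(u)):\ p\in P,\ u\in T,\ \sigma(u)\ne s(p)\}\big|=0.
\]
\end{proposition}

\begin{proof}
Write $T$ as the union of compact sets $K_1\subset K_2\subset\cdots$. Let $X_n$ consist of the paths in $X$ that lie in $\Omega_{1/n}(K_n,W)$ for some open $W$ with $|W|<2^{-n}$. It is open, because the sets $\Omega_{1/n}(K_n,W)$ are open.

It is also dense. Given $\gamma\in X$ and $\eta>0$, cut $[0,1]$ into $N$ intervals, each of which $\gamma$ maps into an open ball of radius $\eta$. By Proposition \ref{prop:needle}, each piece of $\gamma$ can be replaced by a path with the same endpoints that lies in the same ball and in some $\Omega_{1/n}(K_n,W)$ with $|W|<2^{-n}/N$. The union of these $N$ sets $W$ shows that the new path belongs to $X_n$, and this path is within $2\eta$ of $\gamma$.

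By Baire's theorem, $\bigcap_nX_n$ is a dense $G_\delta$ set. Take $\gamma$ in it, and choose open sets $W_n$ with $|W_n|<2^{-n}$ and $P\subset\Omega_{1/n}(K_n,W_n)$. Then $A=\limsup_nW_n$ has measure zero. Define
\[
s_n(p)=\inf\{\sigma(u):\ u\in K_n,\ p(c(u))\notin W_n\},
\]
where $\inf\emptyset=+\infty$. Since $K_n$ is compact, the sets $\{s_n\le t\}$, $t\in\R$, are closed, so $s_n$ is Borel. Let $s(p)=\lim_ns_n(p)$ where this limit exists and is finite, and let $s(p)=0$ elsewhere.

Suppose that $p\in P$, $u\in T$ and $p(c(u))\notin A$. For all large $n$ we have $u\in K_n$ and $p(c(u))\notin W_n$, hence $|s_n(p)-\sigma(u)|\le1/n$. Thus $s(p)=\sigma(u)$. So the set in the statement is contained in $A$.
\end{proof}

That such paths are residual was also observed in \cite[Remark 6.8]{CC}.

\subsection{The main theorem}\label{sec:main}
It remains to turn $E$ into a labeled curve.

\begin{proof}[Proof of Theorem \ref{thm:main}]
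Cover almost all of $E$ by countably many open $C^1$ arcs of finite length, and parametrize them by arc length over disjoint open intervals. This gives an open set $T_0\subset\R$ and a $C^1$ map $c:T_0\to\R^2$ with $|c'|=1$. Let $\nu(u)\subset\P^2$ be the line through $c(u)$ perpendicular to $c'(u)$. By the definition of a tangent field, for $\cH^1$-almost every $x\in E$ there is a $u\in T_0$ with
\begin{equation}\label{eq:param}
c(u)=x\quad\text{and}\quad\nu(u)=\nu_x.
\end{equation}

For $z\in\P^2$, the set $S_z=\{u\in T_0:\ z\in\nu(u)\}$ is closed in $T_0$. If $z\ne z'$, then at each $u\in S_z\cap S_{z'}$ the curve crosses the line through $z$ and $z'$ at a right angle. So $S_z\cap S_{z'}$ is discrete, hence countable. As length on $\R$ is $\sigma$-finite, it follows that
\[
Z=\{z\in\P^2:\ \cH^1(S_z)>0\}
\]
is countable. Choose a line $\ell\subset\R^2$ that misses $Z$ and whose point at infinity is not in $Z$. Take coordinates in which $\ell$ is the real axis.

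Let $T=\{u\in T_0:\ \Re c'(u)\ne0\}$, the open set on which $\nu(u)$ is not parallel to $\ell$. By the choice of $\ell$, the set $T_0\setminus T$ is null. For $u\in T$, the line $\nu(u)$ meets $\ell$ in the single point
\[
\sigma(u)=\frac{\langle c(u),c'(u)\rangle}{\Re c'(u)}.
\]
Thus $T$, $c$ and $\sigma$ form a labeled curve. Let $E_0$ be the set of those $x\in E$ for which \eqref{eq:param} holds with some $u\in T$. Since $c$ maps null sets to null sets, $\cH^1(E\setminus E_0)=0$.

Now let $P_0$ and its neighborhood be given. Proposition \ref{prop:limit} provides a path $P$ with the same endpoints, uniformly so close to $P_0$ that it lies in the neighborhood, together with a Borel function $s$. Put $x_p=s(p)\in\ell$. If $x\in E_0$ and $u\in T$ satisfy \eqref{eq:param}, then $x_p\in\nu_x$ exactly when $\sigma(u)=s(p)$. So \eqref{eq:main} follows from the proposition. The set in \eqref{eq:full} is contained in $c(S_{x_p})$, which is null because $x_p\notin Z$.
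\end{proof}

\subsection{Further remarks}
The example in the introduction, which is due to Chang and Cs\"ornyei \cite[Remark 6.7]{CC}, comes from another choice of labeled curve.

\begin{corollary}\label{cor:convex}
Let $E$ be the graph of a convex function $f:\R\to\R$. Every path in $G$ can be uniformly approximated by paths $P$ with the same endpoints such that $|\bigcup_{p\in P}p(E\setminus\{y_p\})|=0$ for some Borel map $p\mapsto y_p\in E$.
\end{corollary}

\begin{proof}
Let $C$ be the closed region above the graph. The inclinations of its supporting lines form an interval in $(-\pi/2,\pi/2)$. Let $\ell$ be a supporting line whose inclination is the midpoint of this interval. Every other inclination differs from it by less than $\pi/2$, so every outward normal ray of $C$ meets $\ell$.

Make $\ell$ the real axis, and let $c(u)$ be the point of $C$ nearest to $u\in\R$. Then $c$ is $1$-Lipschitz and $c(\R)=E$. The function $t\mapsto|c(t)-u|^2$ has a minimum at $t=u$, so \eqref{eq:label} holds with $\sigma(u)=u$. Apply Proposition \ref{prop:limit} and put $y_p=c(s(p))$.
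\end{proof}

\begin{remark}[Translations]
Sections \ref{sec:needle} and \ref{sec:limit} use turns only through Lemmas \ref{lem:chain}, \ref{lem:zigzag} and \ref{lem:area}, so they also prove the version for translations \cite[Theorem 6.2]{CC}. Let $G$ be the group of translations, let $R_s(\phi)$ be the translation by $\phi(1+is)$, and replace \eqref{eq:label} by $\Im c'=\sigma\Re c'$. Lemma \ref{lem:chain} holds because $1$ and $1+i$ span the plane. Lemma \ref{lem:zigzag} follows from $R_s(\phi)=R_a((1-\lambda)\phi)R_b(\lambda\phi)$. The Jacobian in Lemma \ref{lem:area} becomes $|\phi|\,|\sigma-s|\,|\Re c'|\le\delta|\phi|$. In Section \ref{sec:main}, choose coordinates in which $\{\Re c'=0\}$ is null, and let $\sigma$ be the slope of the tangent. The points removed in position $p$ are then those whose tangent has slope $s(p)$.
\end{remark}

\begin{remark}
The Nikodym sets of \cite[Section 6.4]{CC} are deduced there from Theorem \ref{thm:main} and its version for translations, and that deduction applies unchanged. We have not reproved the polygonal statements \cite[Theorems 1.2 and 5.1]{CC}, which our proof bypasses, or the results on similarities in \cite[Section 7]{CC}.
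\end{remark}

\end{document}
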